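\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$~\textsc{Step #1.} \textit{#2.}}

\begin{document}
\title{\textbf{Sharp behaviour at the origin of the density of states\\ for variance profiles with curved zero sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the small singular values of large random matrices whose variance profile $s(x,y)$ vanishes below a curve $y=\gamma(x)$ and behaves like $(y-\gamma(x))^\alpha$ just above it. For profiles made of finitely many blocks, the singularity of the density of states at the origin is known to be a rational power. We determine it in the curved case, where it is governed by the integral of $(\theta+x-\gamma(x))^{-1}$ as $\theta\to0$. We prove two-sided bounds for measurable variances, and sharp asymptotics under mild continuity assumptions.

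The behaviour depends on how the curve meets the diagonal. Corners give powers, and every singularity degree in $(0,1)$ occurs. Tangencies give negative powers of a logarithm. In particular, a nondegenerate tangency produces Dyson's law $C/\log^2E$, with an explicit constant.
\end{abstract}

\section{Introduction}

Consider an $n\times n$ matrix with independent centred entries of variance $n^{-1}s(i/n,j/n)$. Under standard assumptions its singular value distribution converges to a measure $\rho$, see \cite{Sh,HLN}. This measure is determined by the Dyson system
\begin{equation}\label{dyson}
\frac1{a(x)}=\eta+\int_0^1s(x,y)\,b(y)\rd y,\qquad
\frac1{b(y)}=\eta+\int_0^1s(x,y)\,a(x)\rd x,\qquad\eta>0.
\end{equation}
We are concerned with the behaviour of $N(E):=\rho([0,E])$ as $E\to0$ when the profile $s$ has a large zero set.

Ajanki, Erd\H os and Kr\"uger \cite{AEK} developed the theory of such systems for general kernels. Their description near the origin requires a bounded solution, and a large zero set destroys this bound. The resulting singularity is understood when there are finitely many blocks. Kr\"uger and Renfrew \cite{KR} proved that the density is then bounded, or $\rho$ has an atom, or the density blows up like $E^{-\ell/(\ell+2)}$. The integer $\ell$ is the length of a longest path in a graph read off from the zero pattern. Kolupaiev \cite{Ko} independently treated staircase patterns, allowing variances that are not constant on the blocks. See \cite{EK,Ka} for later work on finite block structures.

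Beyond finitely many blocks, the results we know concern exactly solvable models. The main one is the triangular matrix with equal variances, solved by Dykema and Haagerup \cite{DH}, for which $N(E)\sim1/(2|\log E|)$. Cunden, Ligab\`o and Monni \cite{CLM} proposed the study of matrices supported on Young diagrams with a general limit shape. Equal variances on diagrams with finitely many steps are treated in \cite{CLM,BC,Hear}. These results leave undetermined the singularity of a profile as simple as $s=(y-x)_+$.

Here we find the singularity when the zero set is bounded by an increasing curve and the variances are variable. We then extend the result to block triangular arrangements of such profiles.

\smallskip\noindent\textit{Notation.} The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. We write $f\sim g$ when $f/g\to1$. We set $t_+^0=\mathbf 1_{\{t>0\}}$. Integrals in $x$ and $y$ are restricted to $[0,1]$ unless stated otherwise.

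\section{Basic assumptions and notation}

\noindent$\bullet$ \textbf{The Dyson system.} Let $s\ge0$ be bounded and measurable. We apply \cite[Theorem 2.1]{AEK} to the symmetric kernel that $s$ defines on two copies of $[0,1]$. It shows that \eqref{dyson} has a unique bounded positive solution, and that there is a compactly supported probability measure $\rho$ on $[0,\infty)$ such that
\begin{equation}\label{theta}
\theta=\theta(\eta):=\eta\int a\rd x=\eta\int b\rd y=\int\frac{\eta^2}{\eta^2+E^2}\rd\rho(E).
\end{equation}
The two middle terms agree by integration of \eqref{dyson}. No other external result on \eqref{dyson} is used. From \eqref{theta} we get, for $0<\ve\le1$,
\begin{equation}\label{tauber}
\theta(\ve E)-2\ve^2\theta(E)\le N(E)\le(1+\ve^2)\,\theta(E/\ve).
\end{equation}

\noindent$\bullet$ \textbf{Assumptions on the profile.} Let $\gamma:\RR\to\RR$ be Lipschitz, with $L^{-1}\le\gamma'\le L$ a.e., $\gamma(x)\le x$ and $\gamma(1)>0$. Fix $\alpha\ge0$, $\Lambda\ge1$ and $\delta\in(0,1]$. Our basic assumption is
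\[\tag{K1}
\begin{aligned}
s(x,y)&\le\Lambda\,(y-\gamma(x))_+^\alpha&&\text{for all }x,y,\\
s(x,y)&\ge\Lambda^{-1}(y-\gamma(x))_+^\alpha&&\text{whenever }y\le x+\delta.
\end{aligned}
\]
The profile may thus be rough, and it may vanish anywhere in $\{y>x+\delta\}$. The condition $\gamma(x)\le x$ is natural: if it fails at some $x\in[0,1)$, Lemma \ref{lem.flux} shows that $\rho$ has an atom at $0$.

\smallskip\noindent\textbf{The role of the gap.} The curve enters the square at $x_0:=\gamma^{-1}(0)\in[0,1)$. For $x\in[x_0,1]$ we define the gap $d$, the contact set $Z$ and the integral $W$ by
\[
d(x):=x-\gamma(x),\qquad Z:=\{x\in[x_0,1]:d(x)=0\},\qquad W(t):=\int_{x_0}^1\frac{\rd x}{t+d(x)}.
\]
We shall compare $W(\theta)$ with
\[
R(\eta):=2\log\frac\theta\eta+\alpha\log\big(\theta+d(1)\big)-\log\big(\theta+d(x_0)\big).
\]
The last two terms are bounded unless the curve passes through a corner of the square. For the sharp results we also assume:

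\smallskip\noindent(K2) $\gamma$ is piecewise $C^1$ on $[0,1]$. For each $x_*\in Z$, the quotient $s(x,y)/(y-\gamma(x))^\alpha$ has a limit as $(x,y)\to(x_*,x_*)$ within $\{y>\gamma(x)\}$.

\subsection{Main examples}
Both assumptions hold for $s=k(x,y)(y-\gamma(x))_+^\alpha$, where $\gamma$ is piecewise $C^1$ and $k\ge0$ is continuous and positive on $\{y\le x+\delta\}$. This includes triangular matrices, matrices shaped like Young diagrams, and band matrices whose lower edge touches the diagonal. If $\alpha>0$ the profile is continuous.

Hermitian matrices with a symmetric profile $S$ are covered by taking $s(x,y)=S(x,1-y)$. Indeed, if $1/v=\eta+Sv$, then $a=v$ and $b=v(1-\cdot)$ solve \eqref{dyson}. In this case $N(E)$ is the limiting fraction of eigenvalues in $[-E,E]$.

\section{Outline of the paper and main results}

\noindent(i) \textit{Two-sided bounds.} Under (K1) alone, we prove in Section \ref{sec.ghp} that
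\[
c\,W(\theta)-C\le R(\eta)\le C\,W(\theta)+C,
\]
together with pointwise bounds for $a$ and $b$. This gives necessary and sufficient conditions for $\rho$ to integrate the logarithm, and for $N$ to decay like a power.

\smallskip\noindent(ii) \textit{Sharp asymptotics.} Our main result, proved in Section \ref{sec.sharp} under (K1) and (K2), is
\[
R(\eta)=(1+\alpha+o(1))\,W(\theta)+O(1)\qquad\text{as }\eta\to0.
\]
The values of the variances do not appear in the leading term. For instance, suppose that the curve touches the diagonal at a single interior point $x_*$. Then
\[
N(E)\sim\frac{\pi^2(1+\alpha)^2}{4\nu\,\log^2E}\qquad\text{if }d(x)\sim\nu(x-x_*)^2.
\]
This is the form of the singularity that Dyson \cite{Dy} found for disordered chains. If instead $d$ has a corner at $x_*$, with slopes $-\nu_-$ and $\nu_+$, then
\[
N(E)=E^{\frac2{\ell+2}+o(1)},\qquad\ell=(1+\alpha)\Big(\frac1{\nu_-}+\frac1{\nu_+}\Big).
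\]

\noindent(iii) \textit{Block triangular profiles.} In Section \ref{sec.path} we prove a longest path rule for arbitrary diagonal blocks. It is the counterpart of the rule of \cite{KR}, with weights on the vertices.

\smallskip\noindent\textbf{Method and generality.} We read \eqref{dyson} as a transport of mass from rows to columns, whose flux across each point of the curve is known exactly. A related cancellation between blocks is used in \cite{KR}. The flux turns out to be the length over which the solution changes by a bounded factor. We prove this from the kernel bounds alone, by splitting the integrals at that length and iterating. This technique is used for semilinear nonlocal equations by Bonforte, Figalli and V\'azquez \cite{BFV}. The constant $1+\alpha$ comes from a blow-up and a Liouville argument, in which we select an extremal translate in the manner of Choquet and Deny \cite{CD}.

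Our results concern the integrated density $N$, whereas \cite{KR} obtains the pointwise density for block profiles. We do not treat zero sets of arbitrary shape.

\section{The flux identity. Potential estimates}\label{sec.pot}

In this section and the next we assume (K1), and constants depend only on $L,\Lambda,\alpha,\delta$.

We place the row $x$ at \emph{position} $\gamma(x)$ on the real line, and the column $y$ at position $y$. Both rows and columns are present along $I:=[0,\gamma(1)]$. For $z\in\RR$ define
\begin{align*}
A(z)&:=\eta+\int(z-\gamma(x))_+^\alpha\,a(x)\rd x,& A_0(z)&:=\int_{\{\gamma(x)<z\}}a\rd x,\\
B(z)&:=\eta+\int(y-z)_+^\alpha\,b(y)\rd y,& B_0(z)&:=\int_{\{y>z\}}b\rd y.
\end{align*}
The function $A$ is nondecreasing and $B$ is nonincreasing.

We think of $\Pi:=a(x)s(x,y)b(y)\rd x\rd y$ as mass sent from rows to columns. We add a source at $-\infty$, which sends $\eta b(y)\rd y$ to the columns, and a sink at $+\infty$, which receives $\eta a(x)\rd x$ from the rows. Then \eqref{dyson} says that rows emit mass with density one and columns absorb it with density one. The mass that crosses the position $z$ is
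\[
J(z):=\eta A_0(z)+\eta B_0(z)+\Pi(\{\gamma(x)<z<y\}).
\]

\begin{prop}[Potential estimates]\label{prop.pot}
There is $\eta_0\in(0,1]$ such that, for $\eta\le\eta_0$,
\begin{equation}\label{ab}
b(y)\asymp1/A(y),\qquad a(x)\asymp1/B(\gamma(x))\qquad\text{for all }x,y\in[0,1].
\end{equation}
Moreover, for $z\in I$ and $r=r(z):=J(z)/(16L)$,
\begin{gather}
A(z+r)\le CA(z-r),\qquad B(z-r)\le CB(z+r),\label{harnack}\\
A(z)B(z)\asymp J(z)^{1+\alpha},\label{product}\\
A_0(z)\le CJ(z)/B(z),\qquad B_0(z)\le CJ(z)/A(z).\label{mass}
\end{gather}
\end{prop}

The proof rests on three lemmas.

\begin{lem}[Flux identity]\label{lem.flux}
For all $z\in\RR$,
\[
J(z)=\theta+|\{x\in[0,1]:\gamma(x)<z\}|-|\{y\in[0,1]:y<z\}|.
\]
In particular $J\le2$, $J$ is $L$-Lipschitz, and $J(\gamma(x))=\theta+d(x)$ for $x\in[x_0,1]$.
\end{lem}
\noindent\textsl{Proof.} Since $s(x,y)=0$ for $y\le\gamma(x)$, mass moves only to the right. So $J(z)$ is the mass emitted to the left of $z$, minus the mass absorbed there. The source emits $\theta$. \qed

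\begin{lem}\label{lem.small}
We have $\theta(\eta)\to0$ as $\eta\to0$, uniformly among profiles satisfying (K1).
\end{lem}
\noindent\textsl{Proof.} We use the variational principle of \cite[Section 6.2]{AEK}. The functional
\[
F_\eta(a,b)=\iint s\,ab+\eta\int(a+b)-\int\log a-\int\log b
\]
is convex in $(\log a,\log b)$, and \eqref{dyson} is its Euler--Lagrange system. Hence the solution minimizes it. Call the minimum $\Phi(\eta)$. Testing $F_{\eta/2}$ with the solution at $\eta$ gives $\Phi(\eta/2)\le\Phi(\eta)-\theta(\eta)$. Since $\theta$ is nondecreasing, $\Phi(2^{-n})\le C-n\theta(2^{-n})$.

Cut $[0,1]$ into $m\ge3/\delta$ equal intervals $X_j$. On $X_j\times X_{j+2}$ we have $s\ge c_m$. As $\Pi$ has mass at most one, $\int_{X_j}a\int_{X_{j+2}}b\le C_m$. We apply Jensen's inequality on these pairs, and use $a,b\le1/\eta$ on the four intervals that remain. This gives $\Phi(\eta)\ge-C_m-\frac4m\log(1/\eta)$. Therefore $\theta(2^{-n})\le C_m/n+4/m$, and $m$ is arbitrarily large. \qed

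We put $h:=\delta/5$ and fix $\eta_0$ so that $\theta\le h$ for $\eta\le\eta_0$. From now on $\eta\le\eta_0$. The next lemma shows that no lower bound on $s$ is needed far above the diagonal.

\begin{lem}\label{lem.far}
If $0\le z\le y\le1$ and $y\le z+h$, then
\[
\eta+\int_{\{\gamma(x)<z\}}s(x,y)a(x)\rd x\ge cA(z).
\]
If $0\le x\le x'\le1$, $x'\le x+h$ and $z=\gamma(x')$, then
\[
\eta+\int_{\{y>z\}}s(x,y)b(y)\rd y\ge cB(z).
\]
\end{lem}
\noindent\textsl{Proof.} The reflection $(x,y)\mapsto(1-y,1-x)$ preserves (K1), up to the value of $\Lambda$, and exchanges the two statements. We prove the first.

The lower bound in (K1) applies to the rows $x\ge y-\delta$. On
\[
V:=\{x\in[0,1]:x\ge y-\delta,\ \gamma(x)\le z-h\}
\]
it gives $s(x,y)\ge c$. So it suffices to show that $\int_0^{y-\delta}a\le C\int_Va$ when $y>\delta$.

Let $x_j=y-\delta-(j-1)h$ for those $j\ge1$ with $x_j>0$, and let $m_j$ be the integral of $a$ over $(x_j-h,x_j)$. Consider the columns in
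\[
Y=\big(\max\{\gamma(x_j),0\}+h,\ x_j+\delta-2h\big)\subset(0,z-h).
\]
By (K1), $s\ge c$ between these columns and the rows in $(x_j-h,x_j)$. Hence $b\le C/m_j$ on $Y$.

The columns in $Y$ absorb the mass $|Y|$. At most $J(\gamma(x_j))$ of it comes from the source or from rows $x<x_j$. By Lemma \ref{lem.flux},
\[
|Y|-J(\gamma(x_j))=\delta-3h-\theta\ge h.
\]
So at least $h$ comes from rows $x>x_j$, and these rows satisfy $\gamma(x)\le z-h$. It follows that
\[
h\le\frac C{m_j}\Big(m_1+\dots+m_{j-1}+\int_Va\Big).
\]
There are at most $1/h$ values of $j$, and the claim follows by induction. \qed

\noindent\textsl{Proof of Proposition \ref{prop.pot}.} Lemma \ref{lem.far} and the upper bound in (K1) give \eqref{ab}. With $h':=h/L$, the same lemma gives, for $z\in I$,
\begin{equation}\label{fluxlow}
J(z)\ge cA(z)\int_z^{z+h'}b\rd y+cB(z)\int_{\{z-h'<\gamma(x)<z\}}a\rd x.
\end{equation}

\step1{Splitting the potentials} Let $z<z'$ be real and $t=z'-z$. We split the integral defining $B(z)$ at $y=z'+t$. Beyond this point $y-z\le2(y-z')$, and before it $b\le C/A(z)$. We treat $A(z')$ in the same way, and obtain
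\begin{equation}\label{split}
B(z)\le2^\alpha B(z')+\frac{Ct^{1+\alpha}}{A(z)},\qquad
A(z')\le2^\alpha A(z)+\frac{Ct^{1+\alpha}}{B(z')}.
\end{equation}

\step2{The lower bound in \eqref{product}, and \eqref{harnack}} The rows with position in $(z-2r,z)$ emit at most $2Lr$, and the columns in $(z,z+2r)$ absorb at most $2r$. Since $4Lr\le J(z)/2$,
\[
\tfrac12J(z)\le\eta A_0(z-2r)+\eta B_0(z+2r)+\Pi\big(\{\gamma(x)<z-2r,\ y>z+2r\}\big).
\]
In these terms $P=z-r-\gamma(x)$ and $Q=y-z-r$ are at least $r$. Hence $y-\gamma(x)=P+Q+2r\le4PQ/r$, and each of the three terms is at most $Cr^{-\alpha}A(z-r)B(z+r)$. Therefore
\[
A(z-r)B(z+r)\ge c\,r^{1+\alpha}.
\]
By monotonicity this is the lower bound in \eqref{product}. Inserting it in \eqref{split} for the pair $z-r<z+r$ gives \eqref{harnack}.

\step3{The upper bound in \eqref{product}} Define $t$ by $t^{1+\alpha}=\ve A(z)B(z)$, where $\ve$ is a small constant. In \eqref{split} for the pair $z-t<z$, the last term of the second inequality can be absorbed. Thus $A(z-t)\ge cA(z)$, and then the first inequality gives $B(z-t)\le CB(z)$. In the same way $B(z+t)\ge cB(z)$ and $A(z+t)\le CA(z)$.

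If $t>L+1$, then $A(z-t)=B(z+t)=\eta\le1$, so $A(z)B(z)\le C$. Hence $t\le C$ in all cases, and $t':=\min\{t,h'\}\ge ct$.

Columns occupy the positions $[z,1]$ and rows occupy the positions $[0,z]$. So the columns in $(z,z+t')$ and the rows with position in $(z-t',z)$ have total measure at least $t'/L$. On them $b\ge c/A(z)$ and $a\ge c/B(z)$, respectively. Now \eqref{fluxlow} gives $J(z)\ge ct$, as required.

\step4{Proof of \eqref{mass}} We separate the rows with position in $(z-h',z)$ from the others. By \eqref{fluxlow}, \eqref{product} and $J\le2$,
\[
A_0(z)\le CJ(z)/B(z)+CA(z)\le CJ(z)/B(z).
\]
The bound for $B_0$ is proved in the same way. \qed

\section{Two-sided estimates}\label{sec.ghp}

The natural distance along $I$ is measured by
\[
\tau(z):=\int_{x_0}^{\gamma^{-1}(z)}\frac{\rd x}{\theta+d(x)}.
\]
Thus $\tau(0)=0$, $\tau(\gamma(1))=W(\theta)$ and $\tau'=(\gamma^{-1})'/J$.

\begin{thm}[Global Harnack principle]\label{thm.ghp}
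Assume (K1) and $\eta\le\eta_0$. For $z<z'$ in $I$,
\begin{equation}\label{ghp}
c\big(\tau(z')-\tau(z)\big)-C\le\log\frac{A(z')}{A(z)},\ \log\frac{B(z)}{B(z')}\le C\big(\tau(z')-\tau(z)\big)+C.
\end{equation}
Moreover,
\begin{equation}\label{ends}
\log\frac{A(\gamma(1))}{A(0)}=R(\eta)+O(1),
\end{equation}
and therefore $c\,W(\theta)-C\le R(\eta)\le C\,W(\theta)+C$.
\end{thm}

\begin{cor}\label{cor.rough}
Under (K1) the following statements hold.

(i) $N(E)\le C/|\log E|$ for $E\le1/2$.

(ii) $\int\log E\rd\rho(E)>-\infty$ if and only if $\int_{x_0}^1\log d(x)\rd x>-\infty$.

(iii) $N(E)=O(E^q)$ for some $q>0$ if and only if $W(t)=O(|\log t|)$ as $t\to0$.
\end{cor}

\noindent\textbf{Remark.} If $s=\mathbf 1_{\{y>\gamma(x)\}}$, the flux identity reads $AB=J+\eta^2$, and $A'=(\gamma^{-1})'/B$ on $I$. In this special case the system can be integrated explicitly. Our proofs do not use such a reduction, which is not available for general variances.

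\smallskip\noindent\textsl{Proof of Theorem \ref{thm.ghp}.}

\step1{One step of the iteration} Suppose that $z$ and $z+r$ belong to $I$, where $r=r(z)$. We have $J\asymp J(z)$ on $[z,z+r]$, so $\tau(z+r)-\tau(z)\asymp1$. We keep only the rows, or the columns, with position in this interval. By \eqref{ab} and \eqref{product},
\begin{align*}
A(z+r)-A(z)&\ge cr^{1+\alpha}/B(z)\ge cA(z),\\
B(z)-B(z+r)&\ge cr^{1+\alpha}/A(z+r)\ge cB(z+r).
\end{align*}
Together with \eqref{harnack}, this shows that $A(z+r)/A(z)$ and $B(z)/B(z+r)$ lie in $[1+c,C]$. Iterating the map $z\mapsto z+r(z)$ gives \eqref{ghp}. The last, incomplete step is controlled by \eqref{harnack} and monotonicity.

\step2{The endpoints} Let $z_1=\gamma(1)$. By \eqref{theta}, $B_0(0)=A_0(z_1)=\theta/\eta$. The bounds \eqref{mass} for these two quantities can be reversed. Indeed $r\le1/(8L)$, so the positions $(0,r(0))$ are occupied by columns and the positions $(z_1-r(z_1),z_1)$ by rows. We integrate over these intervals, using \eqref{ab} and \eqref{harnack}. Hence
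\[
\theta/\eta\asymp J(0)/A(0)\asymp J(z_1)/B(z_1).
\]
By \eqref{product}, $A(z_1)\asymp J(z_1)^\alpha\,\theta/\eta$. Since $J(0)=\theta+d(x_0)$ and $J(z_1)=\theta+d(1)$, this proves \eqref{ends}. \qed

\noindent\textsl{Proof of Corollary \ref{cor.rough}.} We have $|R(\eta)-2\log(1/\eta)|\le C\log(2/\theta)$. So Theorem \ref{thm.ghp} gives
\[
c\,W(\theta)-C\log(2/\theta)\le\log(1/\eta)\le C\,W(\theta)+C\log(2/\theta).
\]
Statement (i) follows from $W(t)\le1/t$ and \eqref{tauber}. Statement (iii) follows because, by \eqref{theta} and \eqref{tauber}, $N$ is bounded by a positive power if and only if $\theta$ is.

For (ii), note that $\int_0^1\theta\,\eta^{-1}\rd\eta=\frac12\int\log(1+E^{-2})\rd\rho$. The left-hand side is finite exactly when $\log(1/\eta)$, viewed as a function of $\theta$, is integrable near $\theta=0$. This happens exactly when $\int_0^1W(t)\rd t=\int_{x_0}^1\log(1+1/d)\rd x$ is finite. \qed

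\section{Sharp asymptotics}\label{sec.sharp}

\subsection{Statement of results}

\begin{thm}\label{thm.sharp}
Assume (K1) and (K2). For every $\ve>0$ there is $C_\ve$, depending also on $s$, such that
\[
|R(\eta)-(1+\alpha)W(\theta)|\le\ve\,W(\theta)+C_\ve\qquad\text{for all }\eta\le\eta_0.
\]
\end{thm}

If $Z$ is finite, each of its points $x_*$ has one or two \emph{sides} in $[x_0,1]$. We say that a side has order $\kappa\ge1$ and coefficient $\nu>0$ if $d(x)\sim\nu|x-x_*|^\kappa$ on it.

\begin{thm}[Classification of singularities]\label{thm.class}
Assume (K1) and (K2), and let $E\to0$.

(i) If $Z=\emptyset$, then $N(E)\asymp E$.

(ii) If $Z$ is finite and nonempty, and all sides have order $1$, then $N(E)=E^{2/(\ell+2)+o(1)}$, where
\[
\ell=(1+\alpha)\sum_{\rm sides}\frac1\nu+\alpha\,\mathbf 1_{\{\gamma(1)=1\}}-\mathbf 1_{\{\gamma(0)=0\}}>0.
\]

(iii) If $Z$ is finite, all sides have an order, and the largest order is $\kappa>1$, then
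\[
N(E)\sim\left(\frac{(1+\alpha)\,w}{2|\log E|}\right)^{\frac\kappa{\kappa-1}},\qquad
w=\frac{\pi/\kappa}{\sin(\pi/\kappa)}\sum_{\text{\rm sides of order }\kappa}\nu^{-1/\kappa}.
\]

(iv) If $|Z|>0$, then $\displaystyle N(E)\sim\frac{(1+\alpha)|Z|}{2|\log E|}$.
\end{thm}

\noindent\textbf{Remarks.} (i) The list is exhaustive when $\gamma$ consists of finitely many closed real-analytic arcs.

\noindent(ii) The exponent in case (ii) corresponds to the singularity degree $\ell/(\ell+2)$ of \cite{KR}, but $\ell$ is now a real number. Every $\ell>0$ occurs: take $\alpha=0$ and $d(x)=(1-x)/\ell$. In contrast with block profiles, the degree is not determined by the zero set, since it depends on $\alpha$.

\noindent(iii) For $\gamma(x)=x$ and $\alpha=0$, case (iv) shows that the law $1/(2|\log E|)$ of \cite{DH} holds for all continuous positive variances on the triangle. For $s=(y-x)_+$ we get $N(E)\sim1/|\log E|$.

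\subsection{Proof of the sharp estimates}

Let $\Sigma\subset I$ be the finite set formed by the endpoints of $I$ and the positions of the break points of $\gamma$. Write $z^+$ for the point with $\tau(z^+)=\tau(z)+1$. We call a sequence $(\eta_n,z_n)\in(0,\eta_0]\times I$ \emph{admissible} if
\[
\lambda_n:=J(z_n)\to0\qquad\text{and}\qquad\dist(z_n,\Sigma)/\theta(\eta_n)\to\infty.
\]
Here $J,\tau,A,B,a,b$ are evaluated at the parameter $\eta_n$.

\begin{prop}\label{prop.blow}
Along every admissible sequence, $z_n^+$ is defined for large $n$, and
\[
\log\big(A(z_n^+)/A(z_n)\big)\to1+\alpha.
\]
\end{prop}

\noindent\textsl{Proof.}

\step1{The limit geometry} On $I$ we have $J=\theta+D$, where $D(z)=\gamma^{-1}(z)-z\ge0$. After passing to a subsequence, the points $z_n$ lie in one component $I'$ of $I\setminus\Sigma$ and converge to some $z_*$ with $D(z_*)=0$. Let $\beta$ be the derivative of $D$ at $z_*$, taken from within $I'$. Put
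\[
p:=1+\beta>0,\qquad j(\xi):=1+\beta\xi,\qquad\Omega:=\{\xi\in\RR:j(\xi)>0\}.
\]
We use the variable $\xi=(z-z_n)/\lambda_n$.

If $z_*\in I'$, then $\beta=0$, because $z_*$ minimizes $D$. If $z_*$ is an endpoint of $I'$, admissibility gives $\lambda_n=(|\beta|+o(1))|z_n-z_*|$, with $\beta\ge0$ at a left endpoint and $\beta\le0$ at a right endpoint. In every case the rescaled intervals $I'$ converge to $\Omega$. Locally uniformly in $\Omega$ we have $J/\lambda_n\to j$, $(\gamma^{-1})'\to p$ and
\[
\tau(z_n+\lambda_n\xi)-\tau(z_n)\to\sigma(\xi):=p\int_0^\xi\frac{\rd u}{j(u)}.
\]
The function $\sigma$ maps $\Omega$ onto $\RR$, so $z_n^+$ is defined for large $n$. For each fixed $\xi\in\Omega$, the sequence $(\eta_n,z_n+\lambda_n\xi)$ is also admissible.

\step2{Compactness and tails} Set
\[
f_n(\xi)=\frac{A(z_n+\lambda_n\xi)}{A(z_n)},\qquad
g_n(\xi)=\frac{A(z_n)\,B(z_n+\lambda_n\xi)}{\lambda_n^{1+\alpha}}.
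\]
By \eqref{product} and \eqref{ghp}, these monotone functions are locally bounded above and below in $\Omega$. By Helly's theorem a subsequence converges pointwise to functions $f,g$. They satisfy
\begin{equation}\label{limbounds}
fg\asymp j^{1+\alpha},\qquad f+\frac1g\le Ce^{-c|\sigma|}\ \text{ for }\xi\le0,\qquad\frac1f+g\le Ce^{-c|\sigma|}\ \text{ for }\xi\ge0.
\end{equation}

Fix $\xi'<\xi$ in $\Omega$. Consider the contribution to $f_n(\xi)$ of the term $\eta_n$ and of all rows to the left of $\xi'$. We use the inequality $(u+v)^\alpha\le C(u^\alpha+v^\alpha)$ and \eqref{mass}. The upper limit of this contribution is then at most
\[
T(\xi'):=C\Big(f(\xi')+(\xi-\xi')^\alpha\,\frac{j(\xi')}{g(\xi')}\Big).
\]
We claim that $T(\xi')\to0$ as $\xi'\downarrow\inf\Omega$. The first term tends to zero by \eqref{limbounds}. For the second term there are three cases.
\begin{itemize}
\item If $\beta>0$, then $(\xi-\xi')^\alpha j(\xi')$ stays bounded and $g(\xi')\to\infty$.
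\item If $\beta=0$, then $g(\xi')$ grows exponentially in $|\xi'|$.
\item If $\beta<0$, then $\xi-\xi'\le Cj(\xi')$ for large $|\xi'|$, so the term is at most $Cf(\xi')$.
\end{itemize}
In the same way, the contribution to $g_n(\xi)$ of $\eta_n$ and of the columns to the right of $\xi''$ becomes negligible as $\xi''\uparrow\sup\Omega$.

The same bounds control the tails of the flux $J(z_n)/\lambda_n$. For a row at position $u<z_n$ and a column $y>z_n$, use $(y-u)^\alpha\le C(y-z_n)^\alpha+C(z_n-u)^\alpha$ and \eqref{mass}. The part of the flux that comes from the source or from rows to the left of $\xi'$ then has upper limit at most $CT(\xi')$, with $\xi=0$, once $\xi'$ is close to $\inf\Omega$. The part that goes to the sink or to columns to the right of $\xi''$ is handled symmetrically.

\step3{The limit equation} Let $k>0$ be the limit in (K2) at the contact point $z_*$. By (K1), the tail bounds also apply to the integrals in \eqref{dyson}. On compact subsets of $\Omega$, the quotient in (K2) tends to $k$ uniformly. Hence, at each $\xi\in\Omega$,
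\[
A(z_n)\,b\to\frac1{kf},\qquad\frac{\lambda_n^{1+\alpha}}{A(z_n)}\,a\to\frac1{kg},
\]
where $a$ and $b$ are evaluated at the row and the column with position $z_n+\lambda_n\xi$. Put $G=kg$. Dominated convergence and the tail bounds give
\begin{gather}
G(u)=\int_\Omega\frac{(y-u)_+^\alpha}{f(y)}\rd y,\qquad
f(y)=p\int_\Omega\frac{(y-u)_+^\alpha}{G(u)}\rd u,\label{limit}\\
p\iint_{\{u,y\in\Omega,\ u<0<y\}}\frac{(y-u)^\alpha}{G(u)f(y)}\rd u\rd y=1.\label{limflux}
\end{gather}
In particular $f$ is continuous, so the monotone functions $f_n$ converge locally uniformly.

We write \eqref{limit} as $f=\mathcal Tf$. On positive continuous functions for which both integrals converge, the map $\mathcal T$ has three properties.
\begin{enumerate}
\item[(a)] It is order preserving and homogeneous of degree one.
\item[(b)] If $f_1\le f_2$ and $f_1\not\equiv f_2$, then $\mathcal Tf_1<\mathcal Tf_2$ everywhere. Indeed, the corresponding functions satisfy $G_1\ge G_2$, with strict inequality near $\inf\Omega$.
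\item[(c)] Define $\phi_t:\Omega\to\Omega$ by $\sigma\circ\phi_t=\sigma+t$. Then $\mathcal T(f\circ\phi_t)=(\mathcal Tf)\circ\phi_t$. Indeed $\phi_t$ is affine, and the powers of its slope produced by the two integrals cancel.
\end{enumerate}

\step4{An extremal limit is explicit} Let $M$ be the supremum of all subsequential limits of $\log(A(z_n^+)/A(z_n))$ along admissible sequences. It is finite by \eqref{ghp}, and a diagonal argument shows that it is attained. We apply Steps 1--3 to a sequence that attains it. Since the shifted sequences are admissible,
\[
f\circ\phi_1\le e^Mf\quad\text{in }\Omega,\qquad\text{with equality at }\xi=0.
\]
Both sides are fixed points of $\mathcal T$, so by (b) they coincide. Thus $fe^{-M\sigma}$ is a periodic function of $\sigma$, and $M>0$ by \eqref{limbounds}.

The function $e^{M\sigma}$ is comparable with $f$, so $\mathcal T$ applies to it. By (a) and (c), $\mathcal Te^{M\sigma}=\mu e^{M\sigma}$ for a constant $\mu$. Let $c_-$ and $c_+$ be the minimum and the maximum of $fe^{-M\sigma}$. Applying $\mathcal T$ to $c_-e^{M\sigma}\le f\le c_+e^{M\sigma}$ gives $\mu\le1\le\mu$. Then $f$ and $c_+e^{M\sigma}$ are ordered fixed points that touch, so they coincide. Since $f(0)=1$, we conclude that $f=e^{M\sigma}$.

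\step5{The flux determines $M$} For each $u$, the function $y\mapsto(y-u)_+^\alpha/(G(u)f(y))$ is a probability density. Substitute $y=u+j(u)\xi=\phi_{\sigma(u)}(\xi)$. The density becomes $\xi^\alpha e^{-M\sigma(\xi)}/G(0)$ on $\Omega_+:=\Omega\cap(0,\infty)$, which does not depend on $u$. The condition $u<0<y$ becomes $-\xi/j(\xi)<u<0$, and this interval lies in $\Omega$. Since $\sigma'=p/j$, identity \eqref{limflux} and an integration by parts give
\[
1=\frac1{G(0)}\int_{\Omega_+}\xi^{1+\alpha}\sigma'(\xi)\,e^{-M\sigma(\xi)}\rd\xi=\frac{1+\alpha}M.
\]
The boundary term at $\sup\Omega$ vanishes. For $\beta\le0$ this follows from $M>0$. For $\beta>0$ we have $e^{-M\sigma}=j^{-Mp/\beta}$, and $G(0)<\infty$ forces $Mp/\beta>1+\alpha$.

Hence $M=1+\alpha$. Steps 4 and 5 apply equally to the infimum of the subsequential limits, with the inequality reversed. The proposition follows. \qed

\noindent\textsl{Proof of Theorem \ref{thm.sharp}.} By Proposition \ref{prop.blow}, there is $\ve'>0$ such that
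\[
\Big|\log\frac{A(z^+)}{A(z)}-(1+\alpha)\Big|\le\ve\qquad\text{whenever }J(z)\le\ve'\text{ and }\dist(z,\Sigma)\ge\theta/\ve'.
\]
Cut $I$ at the points where $\tau$ is an integer. We count the complete pieces whose left endpoint $z$ violates one of the two conditions.

We have $|{\rm d}\log J/{\rm d}\tau|\le L^2$. So if $J(z)>\ve'$, the piece has length at least $c\ve'$, and there are at most $C/\ve'$ such pieces. Since $J\ge\theta$, the set $\{\dist(\cdot,\Sigma)<\theta/\ve'\}$ is covered by $\#\Sigma$ intervals, on each of which $\tau$ varies by at most $2L/\ve'$. Hence the number of exceptional pieces is bounded independently of $\eta$.

By \eqref{ghp}, $\log A$ increases by at most $C$ on each exceptional piece and on the last piece. We sum over all pieces and use \eqref{ends}. \qed

\noindent\textsl{Proof of Theorem \ref{thm.class}.} In case (i), $W$ is bounded and $d(x_0),d(1)>0$, so $\theta\asymp\eta$. We conclude by \eqref{tauber} with a small fixed $\ve$.

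In case (ii), $W(t)\sim(\sum1/\nu)\log(1/t)$. Note that $d(x_0)=0$ exactly when $\gamma(0)=0$. In that case the side at $0$ has $\nu=1-\gamma'(0)<1$, so $\ell>0$ always. Theorem \ref{thm.sharp} gives
\[
2\log(\theta/\eta)=(\ell+o(1))\log(1/\theta),
\]
that is, $\theta=\eta^{q+o(1)}$ with $q=2/(\ell+2)<1$. The upper bound for $N$ follows from \eqref{tauber} with $\ve=1$. For the lower bound take $\ve=E^\omega$ with $\omega>0$. Since $q<2$, we get $N(E)\ge E^{q(1+\omega)+o(1)}$, and $\omega$ is arbitrary.

In case (iii), $W(t)\sim w\,t^{1/\kappa-1}$, because $\int_0^\infty(1+u^\kappa)^{-1}\rd u=(\pi/\kappa)/\sin(\pi/\kappa)$. In case (iv), $tW(t)\to|Z|$ by dominated convergence. In both cases $\log(1/\theta)=o(W(\theta))$, so
\[
2\log(1/\eta)\sim(1+\alpha)W(\theta).
\]
This gives the stated formulas with $\theta(E)$ in place of $N(E)$. In particular $\theta$ is slowly varying, and \eqref{tauber} yields $N(E)\sim\theta(E)$. \qed

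\section{Block triangular profiles}\label{sec.path}

We now drop (K1). Divide $[0,1]$ into intervals $X_1,\dots,X_m$, and assume that $s=0$ on $X_i\times X_j$ for $i>j$. For $i<j$, assume that on $X_i\times X_j$ either $s=0$ or $\Lambda^{-1}\le s\le\Lambda$. In the second case we write $i\to j$. The diagonal blocks are arbitrary bounded nonnegative kernels.

Let $\theta_i$ be the function \eqref{theta} of the system restricted to $X_i\times X_i$, and assume $\theta_i(0+)=0$. Then $\theta_i$ maps $(0,\infty)$ increasingly onto $(0,|X_i|)$. Put
\[
r_i(t):=\frac t{\big(\theta_i^{-1}(t)\big)^2}\quad\text{for }0<t<|X_i|,\qquad r_i(t):=0\quad\text{for }t\ge|X_i|.
\]
By \eqref{theta}, $r_i$ is nonincreasing.

\begin{thm}[Longest path rule]\label{thm.path}
Let $P(t)$ be the maximum of $r_{i_1}(t)\cdots r_{i_k}(t)$ over all paths $i_1\to\dots\to i_k$ with $k\ge1$. Then, with constants depending only on $m$ and $\Lambda$,
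\[
c\,P(C\theta)\le\theta/\eta^2\le C\,P(c\theta).
\]
\end{thm}

\noindent\textbf{Remark.} Suppose that each diagonal block, rescaled to the unit square, falls under case (i) or (ii) of Theorem \ref{thm.class}. Let $\ell_i$ be its exponent, with $\ell_i=0$ in case (i). Then $r_i(t)=t^{-\ell_i-1+o(1)}$, and we obtain
\[
N(E)=E^{\frac2{\ell+2}+o(1)},\qquad\ell+1=\max_{i_1\to\dots\to i_k}\ \sum_{n=1}^k(\ell_{i_n}+1).
\]
When all $\ell_i$ vanish, $\ell$ is the number of edges of a longest path, as in \cite{KR}.

\smallskip\noindent\textsl{Proof.}

\step1{Comparison} We use the standard argument for concave monotone maps. Let $S$ be the integral operator of one block. Suppose that $1/a=v+Sb$ and $1/b=u+S^*a$, where the functions $u,v$ are bounded above and below by positive constants. Let $(a',b')$ solve the same system with $v'\le v$ and $u'\ge u$. We claim that $a\le a'$, and hence $b\ge b'$.

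If $K:=\sup a/a'>1$, then $b\ge b'/K$. Therefore
\[
\frac1a\ge v'+\frac{Sb'}K=\frac{1+(K-1)v'a'}{Ka'}.
\]
Since $\inf v'a'>0$, this contradicts the definition of $K$.

\step2{Reduction to each block} Put $\mathsf a_j=\int_{X_j}a$ and $\mathsf b_j=\int_{X_j}b$, and let
\[
u_j=\eta+\sum_{i\to j}\mathsf a_i,\qquad v_j=\eta+\sum_{j\to i}\mathsf b_i,\qquad t_j=\theta_j\big(\sqrt{u_jv_j}\big).
\]
On $X_j$, the pair $(a,b)$ solves the system of Step 1, with $u$ and $v$ within a factor $\Lambda$ of $u_j$ and $v_j$. For constant $u,v$, the solution is obtained from that of \eqref{dyson} at the parameter $\sqrt{uv}$, by multiplying $a$ by $\sqrt{u/v}$ and $b$ by $\sqrt{v/u}$. We compare with the constant pairs $(\Lambda u_j,v_j/\Lambda)$ and $(u_j/\Lambda,\Lambda v_j)$, and find
\[
\mathsf a_j\asymp t_j/v_j=u_j\,r_j(t_j),\qquad\mathsf b_j\asymp t_j/u_j.
\]

\step3{Decomposition of the flow} Send $\eta\mathsf b_j$ from the source to $j$, and $\eta\mathsf a_j$ from $j$ to the sink. Along each edge $i\to j$ send $\Pi(X_i\times X_j)\asymp\mathsf a_i\mathsf b_j$. Integrating \eqref{dyson} over $X_j$ shows that this is a flow of total value $\theta$ on an acyclic graph. The amount that passes through $j$ is comparable with $u_j\mathsf b_j\asymp t_j$. Hence $t_j\le C\theta$.

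Along any path we have $u_{i_1}\ge\eta$, $u_{i_{n+1}}\ge\mathsf a_{i_n}$ and $\theta\ge\eta\mathsf a_{i_k}$. Multiplying the relations of Step 2 gives
\[
\theta/\eta^2\ge c\prod_nr_{i_n}(t_{i_n})\ge c\prod_nr_{i_n}(C\theta).
\]

Conversely, the flow is a sum of at most $2^m$ flows along paths, so one path carries at least $2^{-m}\theta$. On that path $t_{i_n}\ge c\theta$, and each edge carries at least a fixed fraction of the total that enters its endpoint. Thus $u_{i_1}\le C\eta$, $u_{i_{n+1}}\le C\mathsf a_{i_n}$ and $\theta\le C\eta\mathsf a_{i_k}$. Multiplying again gives $\theta/\eta^2\le CP(c\theta)$. \qed

\begin{thebibliography}{99}\small
\bibitem{AEK} O. Ajanki, L. Erd\H os, T. Kr\"uger, \textit{Quadratic vector equations on complex upper half-plane}, Mem. Amer. Math. Soc. 261 (2019); arXiv:1506.05095.
\bibitem{BC} E. Bisi, F. D. Cunden, \textit{$\lambda$-shaped random matrices, $\lambda$-plane trees, and $\lambda$-Dyck paths}, arXiv:2403.07418.
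\bibitem{BFV} M. Bonforte, A. Figalli, J. L. V\'azquez, \textit{Sharp boundary behaviour of solutions to semilinear nonlocal elliptic equations}, Calc. Var. Partial Differential Equations 57 (2018).
\bibitem{Hear} \textit{Can one hear the shape of a random matrix?}, preprint, arXiv:2612.34713.
\bibitem{CD} G. Choquet, J. Deny, \textit{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris 250 (1960), 799--801.
\bibitem{CLM} F. D. Cunden, M. Ligab\`o, T. Monni, \textit{Random matrices associated to Young diagrams}, arXiv:2301.13555.
\bibitem{DH} K. Dykema, U. Haagerup, \textit{DT-operators and decomposability of Voiculescu's circular operator}, Amer. J. Math. 126 (2004), 121--189.
\bibitem{Dy} F. J. Dyson, \textit{The dynamics of a disordered linear chain}, Phys. Rev. 92 (1953), 1331--1338.
\bibitem{EK} M. Ebke, T. Kr\"uger, \textit{Universal scaling limits at the spectral singularity of structured random matrices}, arXiv:2511.19308.
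\bibitem{HLN} W. Hachem, P. Loubaton, J. Najim, \textit{The empirical distribution of the eigenvalues of a Gram matrix with a given variance profile}, Ann. Inst. H. Poincar\'e Probab. Statist. 42 (2006), 649--670.
\bibitem{Ka} V. Kargin, \textit{Binary matrix semicircles and the poles of inverse matrix pencils}, arXiv:2607.26222.
\bibitem{Ko} O. Kolupaiev, \textit{Anomalous singularity of the solution of the vector Dyson equation in the critical case}, arXiv:2108.08684.
\bibitem{KR} T. Kr\"uger, D. Renfrew, \textit{Singularity degree of structured random matrices}, arXiv:2108.08811.
\bibitem{Sh} D. Shlyakhtenko, \textit{Random Gaussian band matrices and freeness with amalgamation}, Int. Math. Res. Not. (1996), 1013--1025.
\end{thebibliography}

\end{document}
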